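# Irreducible representations of compact connected Lie groups that admit a reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski and Lytchak proved that a non-reduced irreducible representation of a compact connected Lie group is polar or toric if its abstract copolarity $k$ is at most 6. Later work treated $k\le 9$, and simple groups. We remove these restrictions. We classify all non-reduced irreducible representations of compact connected Lie groups and find a minimal reduction of each. We also classify those whose orbit space has boundary. It follows that copolarity and abstract copolarity coincide for all irreducible representations of compact connected groups.

## 1. Introduction

All representations are orthogonal representations of compact Lie groups. We identify a group with its image, so products are understood up to a finite kernel.

Two representations are *quotient-equivalent* if their orbit spaces are isometric. The least dimension of a group in such a class is the *abstract copolarity* $k$. A member attaining it is *reduced*, and is a *minimal reduction* of the non-reduced members. We write $c$ for the cohomogeneity.

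A *generalized section* is a subspace $\Sigma$ that contains regular points and contains the normal space to the orbit at each of them. The *copolarity* is the least value of $\dim\Sigma-c$. It is at least $k$. A representation is *polar* if $k=0$. It is *toric* if it is not polar and reduces to a finite extension of a torus.

Throughout, $(H,W)$ is a non-trivial irreducible representation of a compact connected group.

### Previous results

- The main theorem of Gorodski and Lytchak [GL, Thm. 1.4] says that a non-reduced $(H,W)$ with $k\le6$ is polar or toric. In the toric case $c=k+2$.
- Polar representations are classified in [D, EH], and irreducible toric ones in [GL2]. The latter are the tensor products $SO(2)\times Spin(9)$, $SO(3)\times G_2$, $SO(4)\times Spin(7)$; $U(2)\times Sp(n)$ and $SU(2)\times Sp(n)$ on $\mathbb H^2\otimes_{\mathbb H}\mathbb H^n$ for $n\ge2$; $(E_6,\mathbb C^{27})$; and, for $n\ge3$, $SU(n)\times SU(n)$, $(SU(n),S^2)$, $(SU(2n),\Lambda^2)$.
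- Gorodski and Gozzi [GG] classified reductions to finite extensions of $Sp(1)^l$.
- De Sá Gomes and Gorodski [SG] treated $k=7,8,9$. They record as open whether copolarity and abstract copolarity always agree.
- Gorodski, Kollross and Wilking [GKW, Thm. 1.2, Cor. 1.4] treated simple $H$. Then $W/H$ has boundary exactly when $(H,W)$ is polar, toric, in row 7 of Table 1 below, or $(Spin(11),\mathbb H^{16})$. The last of these is reduced.

### New results

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, and let $U_{\mathbb F}(n)=O(n),U(n),Sp(n)$ accordingly. Call a proper closed connected subgroup $K$ of $SO(m)$, $SU(m)$ or $Sp(m)$ *admissible* if $m\ge3$, if $K$ preserves no proper non-zero $\mathbb F$-subspace of $\mathbb F^m$, and if $K$ is neither $Sp(2)\subset SU(4)$ nor $U(3)\subset Sp(3)$. In the tables $K$ is admissible.

**Theorem A.** *Suppose $(H,W)$ is neither polar nor toric. Then it is non-reduced if and only if it appears in Table 1. Each entry has a minimal reduction $(G,V)$ with $G^0$ as listed and with $V$ a generalized section of $W$.*

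**Table 1.**

| | $H$ | $W$ | $G^0$ | $k$ | $\dim V=k+c$ |
|---|---|---|---|---|---|
|1|$SO(n)\times K$, $n>m$|$\mathbb R^n\otimes\mathbb R^m$|$SO(m)\times K$|$\binom m2+\dim K$|$m^2$|
|2|$SU(n)\times K$, $U(n)\times K$, $n>m$|$\mathbb C^n\otimes\mathbb C^m$|$U(m)\times K$|$m^2+\dim K$|$2m^2$|
|3|$Sp(n)\times K$, $n>m$|$\mathbb H^n\otimes_{\mathbb H}\mathbb H^m$|$Sp(m)\times K$|$2m^2+m+\dim K$|$4m^2$|
|4|$U(3)\times Sp(2)$|$\mathbb C^3\otimes\mathbb C^4$|$SO(3)\times U(2)$|7|12|
|5|$U(n)\times Sp(2)$, $n\ge4$; $SU(n)\times Sp(2)$, $n\ge5$|$\mathbb C^n\otimes\mathbb C^4$|$SO(4)\times U(2)$|10|16|
|6|$U(3)\times Sp(n)$, $n\ge3$|$\mathbb C^3\otimes\mathbb C^{2n}$|$SO(3)\times U(3)$|12|18|
|7|$Sp(3)$, $SU(6)$, $Spin(12)$, $E_7$|$\mathbb H^7,\mathbb H^{10},\mathbb H^{16},\mathbb H^{28}$|$SO(4)\times SU(2)$|9|16|
|8|$U(1)\times$ a group of row 7|as in row 7|$SO(4)\times U(2)$|10|16|
|9|$Sp(1)\times Spin(11)$|$\mathbb H^{16}$|$SO(4)\times U(2)$|10|16|
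|10|$SO(2)\times Sp(3)$, $SO(2)\times F_4$|$\mathbb R^2\otimes\mathbb R^{14}$, $\mathbb R^2\otimes\mathbb R^{26}$|$SO(2)\times SU(3)$|9|16|

**Theorem B.** *The space $W/H$ has boundary if and only if $(H,W)$ is polar, toric, or in Table 1 or Table 2. All entries of Table 2 are reduced.*

**Table 2.**

| $H$ | $W$ | $\dim W$ | $c$ |
|---|---|---|---|
|$U(m)\times K$|$\mathbb C^m\otimes\mathbb C^m$|$2m^2$|$m^2-\dim K$|
|$Sp(m)\times K$|$\mathbb H^m\otimes_{\mathbb H}\mathbb H^m$|$4m^2$|$2m^2-m-\dim K$|
|$SU(4)\times Sp(2)$|$\mathbb C^4\otimes\mathbb C^4$|32|7|
|$U(2)\times Spin(7)$, $SU(2)\times Spin(7)$|$\mathbb R^4\otimes\mathbb R^8$|32|7, 8|
|$SO(3)\times Spin(9)$|$\mathbb R^3\otimes\mathbb R^{16}$|48|9|
|$U(1)\times Spin(11)$, $Spin(11)$|$\mathbb H^{16}$|64|8, 9|

**Corollary C.**

1. *The conclusion of the Gorodski–Lytchak theorem holds for a given $k$ exactly when $k$ does not occur in Table 1. For $k\le30$ this means $k\le6$ or $k\in\{8,11,14,15,16,17,18,20,21,26,30\}$.*
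2. *Copolarity equals abstract copolarity for every $(H,W)$. Moreover, $(H,W)$ is non-reduced if and only if some group with the same orbits has non-trivial principal isotropy groups.*
3. *Let $(H,W)$ be non-reduced and non-polar. Then $c\le k+2$ for $k\le38$, and $c\le k+\frac12(\sqrt{8k-23}-11)$ for $k\ge39$. The second bound is attained for $k=39$ and for infinitely many other $k$.*

These results address Questions 1.4–1.6 of [GL] for irreducible representations of connected groups. Many of the reductions in Table 1 are known. What is new is the completeness of the lists and the minimality of the reductions for all $k$. We do not claim that minimal reductions are unique.

The results also give two corrections. Row 10 is missing from Theorem 1.1 of [SG] (arXiv version). The connected group $SO(3)\times U(2)$ on $\mathbb R^{12}$ has an orbit space without boundary, contrary to Table 2 of [GL]; the boundary found there belongs to a disconnected extension.

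## 2. Tools

A *face* of $V/G$ is a connected stratum of codimension one. Its *multiplicity* $a_V$ is the dimension of a principal orbit minus that of an orbit in the face. At a point $p$ over a face, the slice representation is a trivial one plus $\mathbb R^{a_V+1}$, and $G_p$ is transitive on the unit sphere of the latter. We use the following facts from [GL].

**(F1)** [GL, §§1, 2.3, 5.3] If $P$ is a principal isotropy group, then $V/G=V^P/(N(P)/P)$ (the Luna–Richardson–Straume reduction). A minimal generalized section, with its stabilizer, is also quotient-equivalent to $(G,V)$. Hence $(G,V)$ is reduced exactly when $\dim V$ is minimal in its class. In that case $P=1$, and neither $G$ nor $G^0$ has a proper generalized section.

**(F2)** [GL, §2.2, Lemma 3.6, §4.1, Prop. 5.2] For connected $G$ all multiplicities are positive. In general, $V/G^0$ has boundary exactly when some face of $V/G$ has positive multiplicity. If $V/G^0$ has no boundary, then $(G,V)$ is reduced. If $P$ is finite, then over a face $G_p^0$ is $1$, $U(1)$ or $SU(2)$, and $a_V=0,1,3$ respectively.

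**(F3)** [GL, Thm. 1.6, Lemma 7.1] Let $(G,V)$ be a reduced member of the class of $(H,W)$. If $G^0$ is reducible, then $(H,W)$ is polar or toric. In the toric case $(G,V)$ is unique, and $G^0$ is the maximal torus of $SU(k+1)$ on $\mathbb C^{k+1}$. In the polar and toric cases $V/G^0$ has no boundary.

**(F4)** [GL, Prop. 3.1, §§5.1–5.2] If $V_1/G_1\cong V_2/G_2$ and $V_1/G_1^0$ has no boundary, then $V_2/G_2^0\cong V_1/G_1'$ for some subgroup $G_1'$ of finite index. Isometries of orbit spaces match trivial summands, invariant subspaces and their orthogonal complements.

Call a horizontal great semicircle $\eta$ in the unit sphere of $V$ *generic* if it starts at a regular point and meets only principal orbits and orbits in faces. The next lemma is the argument of [GL, Prop. 5.2] in quantitative form.

**Lemma 2.1.** *Let $(G,V)$ and $(G',V')$ be quotient-equivalent, with $c\ge2$. Generic semicircles exist. If one crosses the faces $F_1,\dots,F_l$, listed with repetitions, then*
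$$\dim V-\dim V'=\sum_i\big(a_V(F_i)-a_{V'}(F_i)\big).$$

*Proof.* Modulo $G$, the horizontal unit vectors of the sphere over a stratum of codimension $e$ form a semialgebraic set of dimension $2c-3-e$. Their geodesics sweep out a set of dimension at most $2c-2-e$. This is less than $2c-3$ if $e\ge2$, so generic semicircles exist.

The projection $\gamma$ of $\eta$ is a geodesic in the orbifold part of the spherical quotient. It therefore also lifts to a generic semicircle in $V'$. The initial orbit has $\dim V-c$ focal points along $\eta|_{(0,\pi)}$, counted with multiplicity. By [LT], this number is the index of the orbifold geodesic $\gamma$ plus the sum of the drops in orbit dimension along $\eta$. The index depends only on the metric. Subtract the formulas for $V$ and $V'$. ∎

## 3. Necessary conditions for boundary

### 3.1. Notation

Let $H_1,\dots,H_r$ be the simple factors of $H$. The centre of $H$ has dimension at most one. The complexification of $W$ is $U$ or $U\oplus U^*$, where $U=U_1\otimes\dots\otimes U_r$ is irreducible. Put $\varepsilon=1$ or $2$ accordingly. Thus $\varepsilon=1$ exactly when $H$ is semisimple, all $U_i$ are self-dual, and an even number of them are symplectic. Set
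$$d_i=\dim U_i,\qquad N=\dim W=\varepsilon\prod d_i,\qquad \mu_i=N/d_i .$$
The centralizer of $H_i$ in $O(W)$ is $O(\mu_i)$, $U(\mu_i/2)$ or $Sp(\mu_i/2)$, according as $U_i$ is orthogonal (type R), not self-dual (type C) or symplectic (type H).

For a simple group $L$, normalize the invariant form so that the shortest coroots have $(X,X)=2$. The Dynkin index $j$ of a module $U$ is defined by $\operatorname{tr}_UX^2=j(X,X)$. The adjoint module has $j=2h$, where $h$ is the dual Coxeter number.

Let $g\in L$ be non-central with central square. It has two eigenspaces in a non-trivial irreducible module $U$. Let $s$ be the smaller of their dimensions, and let $b$ be the dimension of the $(-1)$-eigenspace of $\operatorname{Ad}g$.

Table 3 lists $(SO(3),\mathbb C^3)$ and, up to automorphisms, all non-trivial irreducible modules of dimension $d<\dim L$. Every other one has $j\ge2h$, and is adjoint or has $d>\dim L$ (see [AVE]). We call the first four rows *classical*. The column $\mu_0$ is a definition, and we put $\mu_0=0$ for modules outside the table. In the last column, $x=p(n-p)$ with $0<p<n$.

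**Table 3.**

|$L$, $U$|$d$|type|$j$|$h$|$\mu_0$|possible $(b,s)$|
|---|---|---|---|---|---|---|
|$SO(3)$|3|R|4|2|2||
|$SO(n)$, $n\ge5$|$n$|R|2|$n-2$|$n-1$||
|$SU(n)$, $n\ge3$|$n$|C|1|$n$|$2n-2$||
|$Sp(n)$, $n\ge1$|$2n$|H|1|$n+1$|$2n$||
|$SU(n),\Lambda^2$, $n\ge5$|$\binom n2$|C|$n-2$|$n$|2|$(2x,\min(x,d-x))$|
|$SU(n),S^2$, $n\ge3$|$\binom{n+1}2$|C|$n+2$|$n$|2|$(2x,x)$|
|$SU(6),\Lambda^3$|20|H|6|6|2|(10,10), (16,8), (18,10)|
|$SU(7),\Lambda^3$|35|C|10|7|0|(12,15), (20,15), (24,16)|
|$SU(8),\Lambda^3$|56|C|15|8|0|(14,21), (24,26), (30,25), (32,28)|
|$Sp(3),\Lambda^2_0$|14|R|4|4|2|(8,6), (12,6)|
|$Sp(n),\Lambda^2_0$, $n\ge4$|$2n^2-n-1$|R|$2n-2$|$n+1$|1|$(4x,\min(4x,d-4x))$, $(n^2+n,n^2-n)$|
|$Sp(3),\Lambda^3_0$|14|H|5|4|2|(8,4), (12,7)|
|$Spin(7)$|8|R|2|5|4|(≤12,4)|
|$Spin(9)$|16|R|4|7|3|(≤20,8)|
|$Spin(10)$|16|C|4|8|2|(≤24,8), (20,6)|
|$Spin(11)$|32|H|8|9|2|(≤30,16)|
|$Spin(12)$|32|H|8|10|2|(≤36,16), (30,12)|
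|$Spin(13)$|64|H|16|11|0|(≤42,32)|
|$Spin(14)$|64|C|16|12|0|(≤48,32), (42,28)|
|$G_2$|7|R|2|4|3|(8,3)|
|$F_4$|26|R|6|9|2|(16,10), (28,12)|
|$E_6$|27|C|6|12|2|(32,11), (40,12)|
|$E_7$|56|H|12|18|2|(54,28), (64,24), (70,28)|

The last column records the standard branchings to symmetric subgroups of maximal rank. For the spin modules, $e_1\cdots e_{2p}$ has trace zero if $0<2p<n$, and a complex structure acts on the summand $\Lambda^l\mathbb C^{n/2}$ by a constant times $i^l$.

Call the factor $H_i$ *big* if $\mu_i\le\mu_0$.

**Proposition 3.1.** *Suppose $H$ is not simple and $W/H$ has boundary. Then one of the following holds.*

- *(a) Some factor is big.*
- *(b) $H=U(n)\times K$ on $\mathbb C^n\otimes\mathbb C^n$, with $n\ge1$ and $K\subset SU(n)$ irreducible.*
- *(c) $H$ is $SO(4)$ on $\mathbb R^8$, or one of the tensor products $SO(n)\times SO(n)$, $SU(n)\times SU(n)$ with $n\ge3$, or $SO(4)\times SO(3)$.*
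- *(d) $H$ is the tensor product $U(3)\times Sp(2)$ or $SU(4)\times Sp(2)$.*

The proof combines estimates for involutions, as in [GL, GKW], with the comparison of trace forms introduced in [AVE].

### 3.2. A numerical lemma

For $L,U,g$ as above put $\kappa=bd^2/(s(d-s))$. For $2\le\mu\le6$ put $\beta(\mu)=\lfloor\mu^2/4\rfloor$, $\mu-2$, $\mu(\mu+2)/4$ in types R, C, H respectively.

**Lemma 3.2.**

1. *Always $\kappa\le2d^2$. In type R, $\kappa\le d^2$. In type H, $\kappa\le d(d+2)$.*
2. *Let $L$ have rank at least 2, and let $U$ be non-classical. Then $\kappa<7d$. Suppose also that $2\le\mu\le6$, that $\mu>\mu_0$, and that $\mu$ is even unless $U$ has type R. Then*
$$\mu s>b\qquad\text{and}\qquad \mu s-b+(d-2s)>\beta(\mu).$$

*Proof.* (1) On $\mathfrak{su}(d)$ the $(-1)$-eigenspace of $\operatorname{Ad}g$ has dimension $2s(d-s)$. On $\mathfrak{so}(d)$ and $\mathfrak{sp}(d/2)$ it has dimension $s(d-s)$ if $g^2=1$. If $g^2=-1$, then $s=d/2$ and the dimensions are $d(d-2)/4$ and $d(d+2)/4$.

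(2) Since $\kappa\le2db/s$, the first claim follows once $b\le10s/3$.

Suppose $U$ is in Table 3. Then $b\le10s/3$ by inspection. For the series, use $x\le3d/5$ for $\Lambda^2$, which gives $b\le3s$ and $s\ge4$, and use $4x\le n^2$ for $\Lambda^2_0$. At the least allowed $\mu$ the table gives $\mu s-b>\beta(\mu)$, except for $G_2$, where $\mu s-b=4=\beta(4)$ and $d-2s=1$. Passing to the next allowed $\mu$ increases $\mu s$ at least as much as $\beta(\mu)$.

Suppose $U$ is not in the table. We claim that $b<2s$. For the adjoint module this follows from $b\le\frac12(\dim L+\operatorname{rk}L)<\frac23\dim L$. Otherwise choose a basis $Y_\alpha$ of $\mathfrak l$ that is orthonormal for $-\operatorname{tr}_U(YZ)$ and consists of eigenvectors of $\operatorname{Ad}g$. By Schur's lemma, $-\sum Y_\alpha^2$ is the scalar $\dim L/d$. Each of the $b$ vectors with eigenvalue $-1$ interchanges the two eigenspaces of $g$, so its $-Y_\alpha^2$ has trace $\frac12$ on each of them. Hence $b/2\le s\dim L/d<s$.

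In rank at least 2 we have $b\ge4$ and $\dim L-b\ge4$. Thus $s\ge3$, and $(\mu-2)s+d-b\ge3\mu-2>\beta(\mu)$. ∎

### 3.3. Proof of Proposition 3.1

Assume that no factor is big. Since $H$ is not simple, every $\mu_i\ge2$. Groups transitive on spheres satisfy (a) or (b), so assume $c\ge2$. Let $P$ be a principal isotropy group.

**Case I: $P$ contains an involution $\sigma$.**

On $U$, the element $\sigma$ is a scalar times $\sigma_1\otimes\dots\otimes\sigma_r$, with each $\sigma_i^2$ central. Call $i$ *active* if $\sigma_i$ is not central. Some index is active, since $\sigma$ fixes a non-zero vector. Active indices have numbers $b_i,s_i,\kappa_i$ as above; for the others set these equal to zero. As $\sigma$ acts trivially on the normal space to a principal orbit, its $(-1)$-eigenspace satisfies
$$\dim W^-\le\sum b_i.\tag{1}$$

*Step 1: $\kappa_i\le N$ for all $i$.* For classical factors this follows from Lemma 3.2(1) and $\mu_i>\mu_0$. For $SU(2)$ with $d_i\ge4$ we have $\kappa_i\le8$ if $d_i$ is even and $\kappa_i\le25/3$ if $d_i$ is odd, while $N\ge2d_i$.

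Let $H_i$ be any other active factor. We show that $\mu_i\ge7$, which gives $\kappa_i<N$. Suppose $\mu_i\le6$. Write $U=U_i\otimes U'$ and $\sigma=\sigma_i\otimes\sigma'$. Let $s'$ be the smaller eigenspace dimension of $\sigma'$, with $s'=0$ if $\sigma'$ is scalar. Then
$$\dim W^-\ge\mu_is_i+\varepsilon s'(d_i-2s_i).$$
Put $b'=\sum_{l\ne i}b_l$. If $s'=0$, then $b'=0$. In any case $b'\le\beta(\mu_i)$, by the computation in Lemma 3.2(1) applied to the centralizer of $H_i$. So Lemma 3.2(2) gives $\dim W^->b_i+b'$, contradicting (1).

*Step 2: $\sum\kappa_i\ge2N$.* Put $\tau_i=1-2s_i/d_i$ and $y_i=1-\tau_i^2$. Then $b_i=\kappa_iy_i/4$ and $|\operatorname{tr}_W\sigma|\le N\prod\tau_i$. So (1) gives
$$2N\Big(1-\prod\tau_i\Big)\le\sum\kappa_iy_i.\tag{2}$$
With only one active index this is impossible, because $1-\tau^2<2(1-\tau)$ for $\tau<1$. Order the indices so that $y_1\ge y_2\ge\cdots$. Then $y_2>0$. If $\sum\kappa_i<2N$, we get
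$$\sum\kappa_iy_i\le\kappa_1(y_1-y_2)+y_2\sum\kappa_i<N(y_1+y_2)\le2N(1-\tau_1\tau_2),$$
contradicting (2).

Now reorder so that $d_1\ge d_2\ge\cdots$.

*Step 3: the case $r=2$.* Here $\kappa_1=\kappa_2=N$. By Step 1, each factor is $SO(d)$ with $N=d^2$, or $SU(d)$ with $N=2d^2$, or $Sp(d/2)$ with $N=d(d+2)$, or $SU(2)$ with $d=4$ and $N=8$.

If $\varepsilon=2$, then $2d_1d_2=\kappa_2\le2d_2^2$. So both factors are $SU(d)$ with the same $d\ge2$, which gives (b) or (c). If $\varepsilon=1$, then $N=d_1d_2$ and the factors have the same type. This leaves $SO(d)\times SO(d)$, and $SO(4)$ on $\mathbb R^8$.

*Step 4: the case $r\ge3$.* Steps 1 and 2 give $S:=\sum_{i\ge2}\kappa_i\ge N$. Put $E=d_3\cdots d_r$. Then $E\ge r-1$, with equality only if $r=3$ and $d_3=2$.

If $\varepsilon=2$, then $S\le2(r-1)d_1d_2\le N$. Equality forces the dimensions $(2,2,2)$. But then $\sum\kappa_i\le24<2N$, contradicting Step 2.

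Let $\varepsilon=1$. Since $\kappa_i\le d_i(d_i+2)$ and $\sum_{i\ge3}d_i\le E$, we have
$$S/N\le(1+2/d_2)(1/d_2+1/E).$$
This is less than 1 if $d_2\ge5$, or if $d_2=4$ and $E\ge3$. Three cases remain.

- If $d_2=4$ and $E=2$, then $\varepsilon=1$ forces $d_1\ge5$. So $S\le32<N$.
- If $d_2=3$, then $\kappa_i\le9$ for $i\ge2$, and $\kappa_i\le8$ when $d_i=2$. So $S<9E\le N$.
- If $d_2=2$, then $2^{r-1}d_1\le8(r-1)$. The solutions with $\varepsilon=1$ are $(3,2,2)$ and $(2,2,2,2)$. These are $SO(4)\times SO(3)$ and $SO(4)\times SO(4)$, which are in (c).

**Case II: $P$ is finite of odd order.**

Put $\delta_i=\mu_ij_i-2h_i$. Since no factor is big, Table 3 gives $\delta_i\ge0$. Outside the table $\delta_i\ge2h_i$. Write $X\in\sqrt{-1}\,\mathfrak h$ as a central part, acting on $U$ by $\theta\in\mathbb R$, plus components $X_i$ in the simple factors. Then
$$\operatorname{tr}_WX^2-\operatorname{tr}_{\mathfrak h}X^2=N\theta^2+\sum\delta_i(X_i,X_i)\ge0.\tag{3}$$

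At a point $p$ over a face of multiplicity $a$, the $H_p$-modules $W\oplus\mathfrak h_p$ and $\mathfrak h\oplus\mathbb R^{a+1}$ agree up to trivial summands. If $H_p^0=SU(2)$, its coroot makes the left side of (3) equal to $4-8<0$. So by (F2) every face has $a=1$.

Choose $p$ over a given face with $P\subset H_p$. Having odd order, $P$ centralizes the circle $H_p^0$. So every face has multiplicity at least 1 for the reduction $(N(P)/P,W^P)$. Lemma 2.1 gives $W^P=W$, that is, $P=1$.

Hence $H_p$ is a circle acting on $\mathbb R^2$ with weight one. Let $X$ be its primitive generator, with $\exp(2\pi\sqrt{-1}X)=1$. Each $X_i$ is a coweight, and
$$N\theta^2+\sum\delta_i(X_i,X_i)=2.\tag{4}$$

Now call $i$ *active* if $X_i\ne0$. A non-zero coweight has squared norm at least $(n-1)/n$ for $SU(n)$, at least $\min(2,n/2)$ for $Sp(n)$, at least 2 for $G_2$, and at least 1 for the remaining groups. Modules of $SU(2)$ outside Table 3 have $j\ge10$. So (4) excludes active factors outside Table 3, and leaves only the following values of $(N,\delta_i)$.

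| active factor | $(N,\delta_i)$ |
|---|---|
|classical $SU(n)$, $n\ge3$|$(2n^2,0)$, $(2n(n+1),2)$|
|classical $Sp(1)$|(8,0), (12,2), (16,4)|
|classical $Sp(l)$, $l\ge2$|$(4l(l+1),0)$; also (32,2) if $l=2$|
|$G_2$; $F_4$; $E_6$|(28,0); (78,0); (108,0)|
|$Spin(7)$|(40,0), (48,2)|
|$Spin(9)$; $Spin(10)$|(64,2); (64,0)|
|$SU(5),\Lambda^2$|(40,2)|

*No active factor.* Then $\theta$ is an integer, so (4) gives $N=2$. This is excluded by $c\ge2$.

*Exactly one active factor $H_1$.* Each listed module is faithful for the simply connected group. Let $z$ be the order of the centre of that group. If $\theta=0$, then $X_1$ lies in the coroot lattice. So $(X_1,X_1)\ge2$, and (4) fails. Thus $H$ has a central circle and $|\theta|\ge1/z$, whence $N\le2z^2$.

This leaves two possibilities. One is $SU(n)$ with $n\ge2$ and $N=2n^2$, which is (b). The other is $(SU(5),\Lambda^2)$, where the left side of (4) is at least $\frac85+\frac85>2$.

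*At least two active factors.* Suppose one is non-classical. Its centralizer is $O(\mu)$ with $\mu\le6$, or $U(2)$. So the other is classical $Sp(1)$ or $SU(3)$. Then $N\le24$ and $N\ge28$, which is absurd. Hence both are classical.

- For $SU(n)$ and $SU(n')$ with $n,n'\ge3$, comparing $N$ gives $n=n'$. Since $2n^2\mid N$, we get $N=2n^2$. This is (b) or (c).
- For $Sp(l)$ and $Sp(l')$, comparing $N$ gives $l=l'$, and $4l^2\mid N$. The pairs $(16,4)$ and $(32,2)$ make the left side of (4) at least 4. So $l=1$, and $N=8$ or $12$. This is (b) or (c).
- For $SU(n)$ with $n\ge3$ and $Sp(l)$, we have $4nl\mid N$, so $2l\le n+1$. Also $l\ge2$, since $N\ge18$. If $N=32$, then $(n,l)=(4,2)$, which is (b) or (d). Otherwise $n\mid l+1$, so $(n,l)=(3,2)$ and $N=24$. Coweights of $SU(3)$ have squared norm in $\frac23\mathbb Z$, so (4) forces $\theta\ne0$. This is (d). ∎

### 3.4. Two consequences

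**Corollary 3.3.** *If $W/H$ has boundary, then $(H,W)$ is polar, toric, or in Table 1 or 2.*

*Proof.* For simple $H$ this is [GKW]. Otherwise apply Proposition 3.1 and the lists of polar and toric representations. The entries of (c) are polar or toric, and those of (d) are in the tables.

Consider (b), and (a) with a classical big factor. Then $W=\mathbb F^n\otimes_{\mathbb F}\mathbb F^m$, and the complementary factor $K$ is $\mathbb F$-irreducible on $\mathbb F^m$. For $\mathbb F=\mathbb C$ we absorb a central circle into $U(n)$. If $m=1$ or $K$ is the full group, the representation is polar. A proper $K$ with $m=2$ occurs only for $\mathbb F=\mathbb H$. It is $U(2)$ or the irreducible $SU(2)$, and both give toric representations. For $m\ge3$ we obtain rows 1–3, 5, 6 of Table 1 and the two series of Table 2.

For a non-classical big factor, the complementary factor is an irreducible subgroup of its centralizer. The possibilities are as follows.

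- A big factor of type C, together with $U(1)$, is polar.
- One of type H is a group of row 7 or $Spin(11)$. With $U(1)$ it is in row 8 or Table 2. With $Sp(1)$ it is polar or in row 9.
- $(Sp(3),\Lambda^2_0)$ and $F_4$ give row 10.
- $G_2$ with $\mu\le3$, $Spin(7)$ with $\mu\le3$, and $Spin(9)$ with $\mu=2$ are polar or toric.
- $Spin(7)$ with $\mu=4$ is paired with $SO(4)$, which is toric, or with $U(2)$ or $SU(2)$. These two, and $SO(3)\times Spin(9)$, are in Table 2. ∎

**Corollary 3.4.** *Let $K$ be admissible. The following have orbit spaces without boundary:*

1. *$SO(m)\times K$ on $\mathbb R^m\otimes\mathbb R^m$;*
2. *$U(m-1)\times K$ on $\mathbb C^{m-1}\otimes\mathbb C^m$, including $U(2)\times SO(3)$;*
3. *$Sp(m-1)\times K$ on $\mathbb H^{m-1}\otimes_{\mathbb H}\mathbb H^m$;*
4. *$SO(2)\times SU(3)$ on $\mathbb R^2\otimes\mathfrak{su}(3)$.*

*Proof.* We check that no alternative of Proposition 3.1 holds. This is clear for (4). In (1)–(3) the simple factors of the first group are not big. Consider a simple factor of $K$, with its numbers $d$ and $\mu$.

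In (1), $\mu\ge d$ in type R and $\mu\ge4d$ otherwise, so the factor is not big. The only entry of (b)–(d) of square dimension is $SO(n)\times SO(n)$, and $K$ is proper.

In (2), $\mu=2m(m-1)/d\ge2d-2$, so a big factor would be $SU(m)$. Alternative (b) fails because $m(m-1)$ is not a square. The only other entry with a central circle is $U(3)\times Sp(2)$, which admissibility excludes.

In (3), $\mu=4m(m-1)/d$. If $d\le m$, then $\mu\ge4d-4>\mu_0$. Otherwise $d=2m$, the type is H and $\mu\ge4$, so a big factor would be $Sp(m)$. Alternative (b) would need $n\le m$ and $2n^2=4m(m-1)$, which is impossible. No entry of (c) has a factor $Sp(m-1)$ with its standard module. Finally, (d) would need $m=3$ and $K=U(3)$. ∎

## 4. The reductions in Table 1

Suppose $\hat H$ has the same orbits as $H$, and $\Gamma\subset\hat H$ is a subgroup whose fixed space meets all orbits. Then $W^\Gamma$ is a generalized section, because principal isotropy groups act trivially on normal spaces. For each row we find such a $\Gamma\ne1$, and a quotient-equivalent representation $(G,V)$ with $V=W^\Gamma$ and $G^0$ as listed.

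We use one observation repeatedly. Let $\hat H=L\times K$, and let $\Gamma$ be a principal isotropy group of $L$ on $W$. The isometry in (F1) is $K$-equivariant, so we may take $G=(N_L(\Gamma)/\Gamma)\times K$.

**Rows 1–3.** Since $n>m$, the group $H$ has the same orbits as $U_{\mathbb F}(n)\times K$. Take $\Gamma=U_{\mathbb F}(n-m)$. This gives $G=U_{\mathbb F}(m)\times K$ on $\mathbb F^{m\times m}$.

**Rows 4–6.** The same step reduces these rows to $U(n)\times Sp(l)$ with $(n,l)=(3,2),(4,2),(3,3)$. We use complex conjugation $w$, as [GL] does in the first case. View $W$ as the $n$-tuples in $\mathbb C^{2l}$, with a symplectic form $\omega$ that has real coefficients.

Choose a tuple $p=(v_1,\dots,v_n)$ of real orthogonal vectors of distinct lengths that span $\mathbb H^l$ and have $\omega(v_i,v_{i'})\ne0$ for $i\neq i'$. The $U(n)$-component of an element of $H_p$ preserves both Gram matrices. It is therefore diagonal with $t_it_{i'}=1$ for $i\ne i'$, and so equals $\pm1$. Thus $H_p$ is trivial.

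The $(-1)$-eigenspace of $w$ in $\mathfrak h$ has dimension $n(n+1)/2+l(l+1)$. In all three cases this equals $2nl=\operatorname{codim}W^w$. Hence $H\cdot W^w$ contains a neighbourhood of $p$, and all $H$-invariant polynomials are $w$-invariant. So $H\cup wH$ has the same orbits as $H$, with principal isotropy group $\langle w\rangle$. Now (F1) gives $G^0=SO(n)\times U(l)$ on $\mathbb R^n\otimes\mathbb R^{2l}$. For the larger members of rows 5 and 6, take $\Gamma$ to be generated by $w$ and the subgroup used in the first step.

**Rows 7–8.** By [GG, §2.2], a principal isotropy group of a group in row 7 has fixed space $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, with $G^0=Sp(1)^3=SO(4)\times SU(2)$. Adjoining $K=U(1)$ gives row 8.

**Row 10.** Here $W$ consists of pairs of traceless Hermitian $3\times3$ matrices over $\mathbb A=\mathbb H$ or $\mathbb O$, and $L=Sp(3)$ or $F_4$. For a generic pair, diagonalize the first matrix. Its stabilizer, $Sp(1)^3$ or $Spin(8)$, can make two off-diagonal entries of the second matrix real. The remaining group $\operatorname{Aut}\mathbb A$ moves the third entry into $\mathbb C$.

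So the principal isotropy group $\Gamma$ of $L$ consists of the automorphisms of $\mathbb A$ that fix $\mathbb C$ pointwise. Its fixed space consists of the pairs of complex matrices. The group $N_L(\Gamma)/\Gamma$ acts by Jordan automorphisms and contains $PSU(3)$. Hence $G^0=SO(2)\times SU(3)$ on $\mathbb R^2\otimes\mathfrak{su}(3)$.

**Row 9.** The isotropy groups of $H$ on $W$ are those of $\tilde H=Sp(1)\times Spin(12)$ on $W\times S^{11}$.

For $Spin(12)$, a highest weight vector has isotropy $SU(6)$ and non-trivial slice $\Lambda^2\mathbb C^6$. So the principal isotropy group is the block subgroup $A=SU(2)^3$. Since $\tilde H$ has cohomogeneity 4, $A$ is also the identity component of its principal isotropy group. Identify $\mathbb R^{12}$ with $\mathbb H^3$ so that $A$ acts by left multiplications, and let $B=Sp(1)^3$ act by right multiplications. As $A$ is generically free on $S^{11}$, the group $H$ has finite principal isotropy and $c=64-58=6$.

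The group $Sp(1)\times B$ acts on $W^A=\mathbb R^{16}$ as $SO(4)\times SO(4)$ acts on real $4\times4$ matrices. Take a generic pair $(v,x)\in W\times S^{11}$. By the singular value decomposition we may assume that $v\in W^A$ is fixed by the diagonal quaternion group in $Sp(1)\times B$. Using $A$, we may also assume that $x\in\mathbb R^3\subset\mathbb H^3$. Then $(v,x)$ is fixed by a quaternion group that embeds in the factor $Sp(1)$ and acts on $\mathbb H^3$ by conjugation.

Its image $\Gamma$ in $O(W)$ is $\mathbb Z_2^2$. The non-trivial elements of $\Gamma$ have trace zero, because their $Sp(1)$-components do. So $W^\Gamma$ is a generalized section of dimension 16, and $k\le10$. The isotypic components of $\Gamma$ on $x^\perp$ have dimensions $2,3,3,3$. Its centralizer in $H$ therefore has Lie algebra $\mathfrak{so}(2)\oplus\mathfrak{so}(3)^3$.

By [D, EH, GL2], the representation is neither polar nor toric. By [GL, Thm. 1.4] and (F3), $k\ge7$, and a connected group of dimension $k$ acts effectively and irreducibly on $\mathbb R^{k+6}$. The candidates for $k=7,8,9$ are $U(1)\times SU(2)^2$, $SU(3)$, and $U(1)\times SU(3)$ or $SU(2)^3$. They have no such representations of dimensions $13,14,15$ respectively. So $k=10$, and $W^\Gamma$ is a minimal generalized section. Its group $G^0$ is then the image of the identity component of the centralizer. Being irreducible, it is $U(1)\times SU(2)^3=SO(4)\times U(2)$ on $\mathbb R^{16}$.

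## 5. Minimality

In this section $\mathbb F=\mathbb C$ or $\mathbb H$, $q=\dim_{\mathbb R}\mathbb F$, and $\mathcal H_m$ is the space of Hermitian $m\times m$ matrices over $\mathbb F$.

### 5.1. Square matrices

**Lemma 5.1.** *Let $m\ge2$, and let $K\subset SU(m)$ or $K\subset Sp(m)$ be closed and connected. Suppose $\mathcal H_m/K$ has no boundary. Then the orbit space of $U_{\mathbb F}(m)\times K$ on $\mathbb F^{m\times m}$ has exactly one face. It has multiplicity $q-1$, and every generic semicircle crosses it $m$ times. The hypothesis holds for every admissible $K$.*

*Proof.* The map $p\mapsto p^*p$ identifies the orbit space topologically with $\mathcal P/K$, where $\mathcal P$ is the cone of positive semidefinite matrices. On invertible matrices $U_{\mathbb F}(m)$ acts freely, so by hypothesis there are no faces there.

Taking the traceless part is a $K$-equivariant homeomorphism from $\partial\mathcal P$ onto the space $\mathcal H_m^0$ of traceless matrices. By (F1) and (F2), the principal isotropy of $K$ on $\mathcal H_m^0$ consists of central scalars. So the corank-one matrices with this isotropy project onto a connected, open and dense subset of $\partial\mathcal P/K$. At such matrices $p$ the effective isotropy group is $U_{\mathbb F}(1)$, with non-trivial slice $\mathbb F$. This gives a unique face, of multiplicity $q-1$.

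A horizontal semicircle through an invertible $p$ has the form $p(\cos t+A\sin t)$ with $A$ Hermitian. Its coranks for $0<t<\pi$ add up to $m$. On a generic semicircle each non-zero corank is one, so there are $m$ crossings.

For admissible $K$, the space $\mathcal H_m^0/K\approx\partial\mathcal P/K$ is homeomorphic to the orbit space in Corollary 3.4(2) or (3). Having boundary is a topological property: it means that the non-manifold points form a set of codimension one. This proves the last claim. ∎

### 5.2. A local obstruction

A *model* is one of the following representations:

- $U(2)$ on $\mathbb C^{2\times2}$;
- $Sp(2)\times T$ on $\mathbb H^{2\times2}$, where $T\subset Sp(2)$ is trivial or a circle, and $\mathcal H_2/T$ has no boundary.

A point is *rigid* if the slice representation of its connected isotropy group, with the trivial summand removed, is quotient-equivalent to a model.

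**Lemma 5.2.** *If a representation has a rigid point, then $V/G^0$ has boundary for every $(G,V)$ in its class.*

*Proof.* Suppose $V/G^0$ has no boundary. Then the identity component of each slice representation of $G$ also has an orbit space without boundary. Apply (F4) to the tangent cone at the image of the rigid point. We obtain an effective representation $(L,Z)$, quotient-equivalent to a model, such that $Z/L^0$ has no boundary.

All multiplicities for $Z$ vanish. So Lemmas 2.1 and 5.1 give
$$\dim Z=4q-2(q-1)=2q+2.$$
By (F1) and (F2), $L$ has trivial principal isotropy. The models have cohomogeneity 4 for $q=2$, and 5 or 6 for $q=4$. Hence either $\dim Z=6$ and $\dim L=2$, or $\dim Z=10$ and $\dim L\le5$.

After diagonalizing $T$, the two columns split a model into two invariant summands of cohomogeneity one. By (F4), $Z$ splits in the same way. A compact group of dimension 2 is not transitive on $S^n$ for $n\ge2$. One of dimension at most 5 is not transitive on $S^n$ for $n\ge4$. So $\dim Z\le4$ or $\dim Z\le8$ respectively, a contradiction. ∎

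**Corollary 5.3.** *If some member of the class of $(H,W)$ has a rigid point, then $(G^0,V)$ is in Table 2 for every reduced member $(G,V)$.*

*Proof.* By Lemma 5.2 and (F3), $G^0$ is irreducible and $V/G^0$ has boundary. By (F1), $G^0$ has no proper generalized section. Polar and toric representations of connected groups have one [GL, Cor. 7.5], and so do those of Table 1, by §4. Apply Corollary 3.3. ∎

**Lemma 5.4.** *Every non-simple entry of Table 2 has a rigid point and finite principal isotropy.*

*Proof.* For a group acting on matrices, let $p$ be generic among the matrices of a given rank. Then the slice at $p$ is a trivial module plus $\operatorname{Hom}(\ker p,\operatorname{coker}p)$.

*The two series.* Take $p$ generic of corank 2. Let $T$ be the image of $(K_{p^*p})^0$ in the unitary group of $\ker p$. The slice of $K$ at $p^*p\in\mathcal H_m$ is a trivial module plus $\mathcal H_2$. So $\mathcal H_2/T$ has no boundary, by Lemma 5.1.

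A non-trivial connected linear group without boundary has trivial principal isotropy and is not polar, so its cohomogeneity is at least 3. Since $\mathcal H_2^0=\mathbb R^{q+1}$, the group $T$ is scalar for $q=2$, and $\dim T\le1$ for $q=4$. The group $H_p^0$ acts on the non-trivial slice as $U_{\mathbb F}(2)\times T$, which is a model.

*$SU(4)\times Sp(2)$.* Take $p$ generic of rank 2. The unit eigenvectors $e_1,e_2$ of $p^*p$ with non-zero eigenvalues satisfy $0<|\omega(e_1,e_2)|<1$. So they form a quaternionic basis, and the stabilizer of $p^*p$ in $Sp(2)$ is the circle $e_1\mapsto te_1$, $e_2\mapsto t^{-1}e_2$. It has weights $\pm1$ on $\ker p$. Hence $H_p^0=SU(2)\times U(1)$ acts on the non-trivial slice as $U(2)$ acts on $\mathbb C^2\oplus\mathbb C^2$.

*The $Spin(7)$ and $Spin(9)$ entries.* Take $p$ generic of rank 2. The stabilizer of $p^*p$ in $U(2)$, $SU(2)$ or $SO(3)$ is finite. So $H_p^0$ is the connected principal isotropy group of $Spin(7)$ on $2\mathbb R^8$, or of $Spin(9)$ on $2\mathbb R^{16}$. In both cases this is $SU(3)$. Under it $\mathbb R^8=\mathbb C^3\oplus\mathbb R^2$ and $\mathbb R^{16}=2\mathbb C^3\oplus\mathbb R^4$. The non-trivial slice is therefore $(SU(3),2\mathbb C^3)$, which is quotient-equivalent to $(U(2),2\mathbb C^2)$.

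*$U(1)\times Spin(11)$.* Write $W=\Lambda^*\mathbb C^5$ and take $v=1\in\Lambda^0$. Then $\mathfrak{spin}(11)v\subset\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$. All circles in the commutant $Sp(1)$ are conjugate, so we may assume $\mathfrak u(1)v\subset\Lambda^5$. Then $H_v^0=SU(5)$, with non-trivial slice $\mathbb C^5\oplus\Lambda^2\mathbb C^5$.

At a non-zero vector of $\mathbb C^n$, the non-trivial slice of $(SU(n),\mathbb C^n\oplus\Lambda^2\mathbb C^n)$ is the same representation with $n-1$ in place of $n$. Two such steps lead to $(SU(3),2\mathbb C^3)$.

In every case the slice representation found has finite principal isotropy, and hence so does $H$. ∎

### 5.3. The entries of Table 2 are reduced

For $Spin(11)$ this is in [GKW]. Let $(H,W)$ be another entry, and let $(G,V)$ be a reduced member of its class. By Lemma 5.4 and Corollary 5.3, $(G^0,V)$ is in Table 2. Suppose $\dim V<\dim W$.

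**The series.** The unique face has $a_V\in\{1,3\}$, by (F2) and Lemma 5.2. By Lemmas 2.1 and 5.1, the only possibility is $\mathbb F=\mathbb H$, $a_V=1$ and $\dim V=4m^2-2m$. This number is never 32, 48 or 64. So $G^0$ belongs to one of the series, with some parameter $m'$. A generic semicircle in $V$ then meets singular orbits exactly $m'$ times, and also exactly $m$ times. Thus $\dim V$ is $2m^2$ or $4m^2$, a contradiction.

**The remaining entries.** The admissible subgroups for small $m$ are:

- $SO(3)$ in $SU(3)$;
- $SU(2)$ and $SO(4)$ in $SU(4)$;
- $SO(3)$ and $SO(5)$ in $SU(5)$;
- $SU(2)$, $SO(3)$, $SO(3)\times U(1)$, $SO(3)\times Sp(1)$ and $SU(3)$ in $Sp(3)$.

So the entries of Table 2 of dimension less than 64 have the following cohomogeneities.

|dimension|18|32|36|48|50|
|---|---|---|---|---|---|
|$c$|6|7, 7, 8, 10, 13|7, 9, 11, 12, 12|9|15, 22|

Comparing cohomogeneities leaves two possibilities.

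The first is $H=SO(3)\times Spin(9)$, with $G^0=Sp(3)\times Sp(1)\times SO(3)$ on $\mathbb R^{36}$. This $G^0$ has real type and contains $-1$, and no outer automorphism preserves its representation. So it is its own normalizer in $O(36)$, and $G=G^0$. By Lemma 5.1 the only face has $a_V=3$, while $a_W\le3$ by (F2). Lemma 2.1 gives $\dim W\le\dim V$, a contradiction.

The second is $H=U(1)\times Spin(11)$, with $G^0=SU(2)\times Spin(7)$ on $\mathbb R^{32}$. Since $H$ is connected, $G/G^0$ is generated by involutions $w$ with $\operatorname{codim}V^w=\operatorname{codim}\mathfrak g^w+1$ [GL, Prop. 1.2, §4.3]. The normalizer of $G^0$ is the connected group $SO(4)\times Spin(7)$, so both codimensions would be even. Hence $G=G^0$.

This normalizer has cohomogeneity $5<8$, so $V/G$ has an isometry group of positive dimension. Mendes [M] proved that every element of the identity component of the isometry group of $W/H$ lifts to an $H$-equivariant isometry of $W$. Here all such isometries lie in $U(1)\subset H$. This is a contradiction. ∎

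## 6. Proofs of the main results

**Theorem B.** Necessity is Corollary 3.3. Polar and toric representations are non-reduced, and so are those of Table 1, by §4. They have boundary by (F2). The entries of Table 2 have boundary by Lemmas 5.2 and 5.4 and by [GKW]. They are reduced by §5.3. ∎

**Theorem A.** A non-reduced representation has boundary. So the first assertion follows from Theorem B and §4. It remains to show that the reductions of §4 are minimal.

In rows 1, 4, 5 and 7–10, the space $V/G^0$ has no boundary by Corollary 3.4, and (F2) applies. In rows 2 and 3, $(G,V)$ is in Table 2 and so is reduced. In row 6, $G^0=U(3)\times SO(3)$ has a rigid point, and hence so does $G$. By Corollary 5.3, every reduced member of the class has dimension at least 18. ∎

**Corollary C.** (1) The entries of Table 1 have minimal reductions with non-abelian identity component, so by (F3) they are neither polar nor toric. The first assertion now follows from Theorem A and (F3).

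The admissible subgroups of $SO(m)$ are $SU(2),U(2)$ for $m=4$; $SO(3)$ for $m=5$; $SO(2)\times SO(3),SU(3),U(3)$ for $m=6$; and $SO(3),G_2$ for $m=7$. Together with the lists in §5.3, they show that the values $k\le30$ in Table 1 are
$$7,\ 9,\ 10,\ 12,\ 13,\ 19,\ 22,\ 23,\ 24,\ 25,\ 27,\ 28,\ 29.$$

(2) For reduced representations both claims follow from (F1). For polar and toric representations they are in [GL, §1.4, Remark 2.1]. For Table 1 they follow from §4 and Theorem A.

(3) Toric representations have $c=k+2$, and rows 2–10 have $c<k$. In row 1 we have $\dim K\ge3$, so
$$c-k=m-2\dim K\le m-6,\qquad k\ge\tbinom m2+3 .$$
The second inequality says that $m\le\frac12(1+\sqrt{8k-23})$, which gives both bounds. Equality holds for the irreducible $SO(3)\subset SO(m)$ with $m\ge9$ odd. The case $m=9$ has $k=39$ and $c=42$. ∎

## References

[AVE] E. M. Andreev, E. B. Vinberg, A. G. Élashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967), 257–261.

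[D] J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. 288 (1985), 125–137.

[EH] J.-H. Eschenburg, E. Heintze, *On the classification of polar representations*, Math. Z. 232 (1999).

[GG] C. Gorodski, F. J. Gozzi, *Representations with $Sp(1)^k$-reductions and quaternion-Kähler symmetric spaces*, Math. Z. 290 (2018), 561–575.

[GKW] C. Gorodski, A. Kollross, B. Wilking, *Actions on positively curved manifolds and boundary in the orbit space*, arXiv:2112.00513. Detailed calculations are in arXiv:2310.12307.

[GL] C. Gorodski, A. Lytchak, *On orbit spaces of representations of compact Lie groups*, J. reine angew. Math. 691 (2014), 61–100; arXiv:1109.1739. We use the preprint numbering. Its Theorems 1.4 and 1.6 are cited elsewhere as Theorems 1.5 and 1.7.

[GL2] C. Gorodski, A. Lytchak, *Representations whose minimal reduction has a toric identity component*, Proc. Amer. Math. Soc. 143 (2015), 379–386.

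[LT] A. Lytchak, G. Thorbergsson, *Curvature explosion in quotients and applications*, J. Differential Geom. 85 (2010).

[M] R. A. E. Mendes, *Lifting isometries of orbit spaces*, Bull. Lond. Math. Soc. 53 (2021).

[SG] A. M. de Sá Gomes, C. Gorodski, *Representations of low copolarity*, arXiv:2106.00458.
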